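\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Int}{\operatorname{int}}

\title[Inequivalent Lagrangian two-spheres]{Smoothly isotopic Lagrangian two-spheres can be symplectically inequivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

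Seidel \cite{seidel99} discovered that Lagrangian isotopy of two-spheres in symplectic four-manifolds is a finer relation than smooth isotopy. His theorem concerns the interior $(M,\omega)$ of a compact symplectic four-manifold with contact type boundary, such that $[\omega]=0$ and $c_1(M,\omega)=0$. Let $L_1,L_2,L_3\subset M$ be an $(A_3)$-configuration of Lagrangian two-spheres. Then the images of $L_1$ under the even powers of the Dehn twist along $L_2$ are smoothly isotopic, but no two of them are Lagrangian isotopic. Many further examples have been found since, some of them in closed manifolds; see for instance \cite{seidel00,khovanov-seidel,seidel08}.

In all these examples the spheres are images of a single one under symplectic automorphisms. Thus the pairs $(M,L)$ are all isomorphic. In the best understood manifolds nothing else can happen. Wu \cite{wu}, extending work of Hind \cite{hind}, proved that any two Lagrangian spheres in an $(A_m)$ Milnor fibre, which is Seidel's basic example, are related by a symplectic automorphism. Borman, Li and Wu \cite[Corollary 1.2]{blw} proved the same for homologous Lagrangian spheres in a closed rational four-manifold. Lagrangian tori are known to behave differently \cite{chekanov,vianna}. As far as we know, it has not been decided whether smoothly isotopic Lagrangian two-spheres must always be related by a symplectic automorphism.

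We show that they need not be, even in manifolds of the kind considered by Seidel. In fact, one smooth isotopy class can contain infinitely many Lagrangian two-spheres whose complements are all different as symplectic manifolds.

Let us fix the terminology. The boundary of a compact symplectic manifold is of \emph{contact type} if $\omega$ has a primitive near the boundary whose $\omega$-dual vector field points strictly outwards. If this primitive is defined on the whole manifold, one has a \emph{Liouville domain}. Symplectomorphisms between open manifolds are not subject to any condition at infinity.

\begin{theorem}\label{th:main}
There is a compact simply connected symplectic four-manifold with contact type boundary whose interior $(M,\omega)$ satisfies $[\omega]=0$ and $c_1(M,\omega)=0$, and contains Lagrangian two-spheres $L^{(0)},L^{(1)},L^{(2)},\dots$ with the following properties.
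\begin{enumerate}
\item All the $L^{(r)}$ are smoothly isotopic.
\item If $s\neq t$, then $M\setminus L^{(s)}$ is not symplectomorphic to $M\setminus L^{(t)}$. In particular, no symplectic automorphism of $M$ takes $L^{(s)}$ to $L^{(t)}$.
\end{enumerate}
\end{theorem}

A Lagrangian isotopy of spheres extends to a Hamiltonian isotopy, so (2) is stronger than the conclusion of Seidel's theorem. One can also arrange that $M$ contains an $(A_3)$-configuration, and hence satisfies every hypothesis of that theorem (Remark \ref{rem:sum}). The construction has the following by-product.

\begin{corollary}\label{th:forms}
The four-manifold $M\setminus L^{(0)}$ carries infinitely many exact symplectic forms, each equal to $\omega$ outside a compact subset, no two of which are symplectomorphic.
\end{corollary}

Theorem \ref{th:main} is an existence statement. By Wu's result, its conclusion cannot follow merely from the presence of an $(A_3)$-configuration. The boundary plays an essential part: we show in the Appendix that our spheres become Lagrangian isotopic in the completion of $M$. Consequently the Floer homology groups used in \cite{seidel99} cannot distinguish them. We have not been able to decide whether there are similar examples in Liouville domains or in closed manifolds.

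The proof uses a holomorphic sphere of small area as an obstruction, in the manner of Gromov \cite{gromov}. The persistence of exceptional spheres is due to McDuff \cite{mcduff}. Exceptional spheres were made disjoint from Lagrangian spheres by Li and Wu \cite{li-wu}, and we take from \cite{blw} the method of doing this by symplectic cutting. The motion of exceptional spheres along a divisor was used by Evans \cite{evans} to study symplectic mapping classes. Our contact form is a variant of the usual one on the boundary of a neighbourhood of a divisor \cite{mclean,li-mak}.

\section{An outline of the proof}

The manifold $M$ will be an open subset of a slightly larger symplectic manifold $X$. The latter contains an exceptional sphere $E$, of very small area, which meets $M$ in an annulus. The spheres $L^{(r)}$ are disjoint from $E$, and $\pi_1(M\setminus L^{(r)})=\Z/2$. Let $\ZZ$ be the nontrivial local system with fibre $\Z$ on $M\setminus L^{(r)}$. Then $E$ determines, up to sign, a class
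\[
e^{(r)}\in H^2(M\setminus L^{(r)};\ZZ).
\]
When the almost complex structure is varied, $E$ moves by an isotopy which avoids the Lagrangian sphere. Because its area is small, it can be kept out of a large compact subset. We will deduce that the subgroup generated by $e^{(r)}$ is respected by any symplectomorphism between two of the complements. This implies that the torsion subgroup of
\begin{equation}\label{eq:invariant}
H_1(M\setminus(E\cup L^{(r)});\ZZ)
\end{equation}
depends only on the symplectic manifold $M\setminus L^{(r)}$. A smooth isotopy, on the other hand, is free to pass through $E$.

The spheres are of the form $L^{(r)}=\psi^r(L)$. Here $\psi$ is a symplectic automorphism of a subdomain $M_1$, which is smoothly isotopic to the identity but is nontrivial on $\partial M_1$. The closure of $M$ is obtained from $M_1$ by attaching two handles. One of them runs across the support of $\psi$, and causes the group \eqref{eq:invariant} to be $\Z/2r$.

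Section \ref{sec:model} describes $\psi$. The manifolds $M$ and $X$ are built in section \ref{sec:construction}, and \eqref{eq:invariant} is computed in section \ref{sec:homology}. Holomorphic curves enter in section \ref{sec:spheres}.

\section{A local model}\label{sec:model}

Let $(x,y)$ be the coordinates on $\C^2$, and $\omega_0$ the standard symplectic form. Fix a smooth function $\beta:\C\to[0,2]$, depending only on $|x|$, such that $\beta=2$ for $|x|\le3$, $\beta=0$ for $|x|\geq6$, and $|d\beta|<1$. Put $u(x)=x(x-\beta(x))$ and
\[
A=\{y=0\},\qquad A'=\{y=u(x)\},\qquad \Sigma=A\cup A'.
\]
Both surfaces are symplectic. Indeed,
\[
\omega_0|A'=(1+|u_x|^2-|u_{\bar x}|^2)\,\tfrac i2\,dx\wedge d\bar x .
\]
For $|x|\le 3$ we have $u_{\bar x}=0$, and for $|x|\geq3$ we have $|u_{\bar x}|\le\frac12|x|\le\frac32|x|-2\le|u_x|$. The surfaces meet at $(0,0)$ and $(2,0)$, where they are holomorphic and transverse. If $\re x=1$ then
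\begin{equation}\label{eq:re}
\re u(x)=1-(\im x)^2-\beta(x)\le-1 .
\end{equation}
Hence $\Sigma$ is disjoint from the Lagrangian plane
\[
\Pi=\{\re x=1,\ \re y=-\tfrac12\}.
\]

Blow up the origin, in the complex sense, and let $E$ be the exceptional curve. A tilde will denote blow-ups and proper transforms. We use the chart $(x,v)$ given by $y=xv$. The function
\[
f=\frac{y(y-u(x))}{x^2}=v\,(v-x+\beta(x))
\]
has a pole along the curve omitted by this chart, and its zero set is $\wt\Sigma$. Since $|d\beta|<1$, the two factors on the right are global coordinates on the chart. For $0<\delta\le1$ let
\[
N_\delta=\{|f|<\delta\}.
\]

The function $H=\frac12|x|^2+|y|^2$ generates the circle action $\sigma_\theta(x,y)=(e^{i\theta}x,e^{2i\theta}y)$, which lifts to $(x,v)\mapsto(e^{i\theta}x,e^{i\theta}v)$. Choose $h$ larger than the maximum of $H$ on the compact set $S=\{|x|\le6,\ |v|\le11\}$, and let $B$ be the ellipsoid $\{H\le h+2\}$. Take a smooth function $\chi$ which equals $2\pi$ on $(-\infty,h]$ and $0$ on $[h+1,\infty)$, and define
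\[
\psi(p)=\sigma_{\chi(H(p))}(p).
\]
This is the time-one map of a function of $H$, hence symplectic. It is the identity outside the shell $\{h\le H\le h+1\}$, so it also acts on $\wt B$.

\begin{lemma}\label{th:isotopy}
There is an isotopy from the identity to $\psi$ through diffeomorphisms of $\wt B$ which preserve every $N_\delta$ and are the identity on $\{H\geq h+1\}$.
\end{lemma}

\begin{proof}
Let $g:\C\to[0,1]$ be a smooth function with $g(v)=1$ for $|v|\le10$ and $g(v)=0$ for $|v|\geq11$. Then
\[
\Phi(x,v)=(x-g(v)\beta(x),v)
\]
is a diffeomorphism supported in $S$. Let $f_0=v(v-x)$. The functions $f$ and $f_0\circ\Phi$ can differ only where $|x|\le6$ and $|v|\geq10$, and there both have absolute value at least $20$. Since $f_0\circ\sigma_\theta=e^{2i\theta}f_0$, the smooth circle action $\sigma'_\theta=\Phi^{-1}\sigma_\theta\Phi$ preserves $N_\delta$. It agrees with $\sigma_\theta$ on $\{H\geq h\}$, and therefore preserves the function $\chi(H)$. The required isotopy is $p\mapsto\sigma'_{q\chi(H(p))}(p)$, $0\le q\le1$.
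\end{proof}

Note also that $f=f_0$ on $N_1\cap\{H\geq h\}$.

Next we compute $G=\pi_1(B\setminus(\Sigma\cup\Pi))$. In place of a base point we use the real triangle
\[
\Delta=\{(x,y)\in B\cap\R^2 : x>2,\ 0<y<u(x)\}.
\]

\begin{lemma}\label{th:group}
There is a presentation
\[
G=\langle a,b,m\mid [a,b],\ [a,mbm^{-1}]\rangle
\]
in which $a,b,m$ are meridians of $A,A',\Pi$ respectively. A meridian of $E$ is conjugate to $a\,mbm^{-1}$.
\end{lemma}

\begin{proof}
The restrictions of $H$ to $A$, $A'$ and $\Pi$ have no critical values above $h$, so we may replace $B$ by $\C^2$. On the half-plane $\re x\geq1$ we can write $u=(x-2)u_1$ with $u_1$ smooth and nowhere zero. The substitution $y=u_1y_1$ turns $\Sigma$ into a pair of complex lines through $(2,0)$. Hence $\{\re x>1\}\setminus\Sigma$ has the homotopy type of the complement of a Hopf link. Its fundamental group is $\Z^2$, generated by the positive meridians $a,b$. The same holds for $\{\re x<1\}\setminus\Sigma$, with the origin in place of $(2,0)$. The product of the two meridians on that side is a meridian of $E$.

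The plane $\Pi$ divides the hyperplane $\re x=1$ into two halves
\[
\HH_\pm=\{\re x=1,\ \pm(\re y+\tfrac12)>0\}.
\]
By \eqref{eq:re}, $\HH_+\setminus\Sigma$ retracts onto a meridian of $A$, and $\HH_-\setminus\Sigma$ onto a meridian of $A'$. Let $m$ be a meridian of $\Pi$ which leaves $\{\re x>1\}$ through $\HH_+$ and returns through $\HH_-$. If we carry the two meridians in $\{\re x<1\}$ to the base point through $\HH_+$, they become $a$ and $mbm^{-1}$. Now apply van Kampen's theorem.
\end{proof}

Let $G_0$ be the kernel of the homomorphism $G\to\{\pm1\}$ which sends $a,b$ to $1$ and $m$ to $-1$.

Suppose that $\delta$ is small. Then $\Delta\setminus N_\delta$ is a disc. Its boundary $w$ consists of an arc in $\partial B$ and an arc in $\{|f|=\delta\}$. The second arc crosses the shell in two segments, one close to $A$ and the other close to $A'$. Let $\gamma$ be the $\sigma$-orbit of a point on the first segment, and $\gamma'$ the orbit of a point on the second. We regard both as elements of $G$.

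\begin{lemma}\label{th:loops}
The loop $\psi^{-r}(w)$ is conjugate to $(\gamma^r\gamma'^{-r})^{\pm1}$. The elements $\gamma,\gamma'$ lie in the normal closure of $a$ and $b$, and modulo $[G_0,G_0]$ they satisfy
\[
\gamma\equiv a^2\cdot b\cdot mbm^{-1},\qquad \gamma'\equiv b^2\cdot a\cdot m^{-1}am .
\]
\end{lemma}

\begin{proof}
The loop $w$ lies in the contractible set $\Delta$, and it crosses the shell once in each direction. Up to homotopy, $\psi^{-r}$ inserts $r$ orbits into each of the two segments, with opposite signs. This homotopy takes place in the union of the orbits through the segments. That union lies in $\{|f|=\delta\}$, and so avoids $\Sigma\cup\Pi$. This proves the first assertion.

Suppose that $\gamma$ is the orbit of $(x_0,y_0)$, where $x_0>6$ and $y_0>0$ is small. It bounds the disc $\{y=y_0x^2/x_0^2,\ |x|\le x_0\}$, which is $C^1$-close to $A$ and avoids the closure of $\HH_-$. In the complement of that closure, $\Sigma$ consists of $A$ and the two halves of $A'$, with meridians $a$, $b$ and $mbm^{-1}$. The intersection numbers of the disc with these three surfaces are $2,1,1$. This gives the statements about $\gamma$.

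Similarly, the orbit $\gamma'$ of a point $(x_0,x_0^2-y_0)$ bounds the disc $\{y=u(x)-y_0x^2/x_0^2,\ |x|\le x_0\}$. By \eqref{eq:re} this disc avoids the closure of $\HH_+$. Its intersection numbers with $A'$ and the two halves of $A$ are $2,1,1$, and the corresponding meridians are $b$, $a$ and $m^{-1}am$.
\end{proof}

Let $K,K',\Lambda_0$ be the knots in which $A,A',\Pi$ meet the three-sphere $\partial B$. The first two are $\sigma$-orbits. They have linking number $2$ with each other and $0$ with $\Lambda_0$. Discs like those in the last proof show that any other orbit in $\partial B$ which is close to $K$, or to $K'$, has linking numbers
\begin{equation}\label{eq:linking}
2,\ 2,\ 0\quad\text{with}\quad K,\ K',\ \Lambda_0 .
\end{equation}

\section{Construction of the manifold}\label{sec:construction}

We will use the following standard facts \cite{weinstein,gompf}. One can attach a Weinstein two-handle along any Legendrian knot in a contact type boundary, altering the boundary only in a small neighbourhood of the knot. The primitive of the symplectic form extends over the handle, and the new boundary is of contact type. The framing of the handle is one less than the contact framing. A trivialization of the canonical bundle extends over the handle if the rotation number of the knot with respect to that trivialization is zero.

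Let $\lambda$ be the primitive of $\omega_0$ which is dual to the radial Liouville vector field centred at $(1,-\frac12)\in\Pi$. Since $B$ is convex, $(B,\lambda)$ is a Liouville domain. The knot $\Lambda_0$ is a standard Legendrian unknot. The form
\[
\Omega=dx\wedge dy/y
\]
extends without zeros across $E\setminus\wt A$, and so trivializes the canonical bundle of $\wt B\setminus\wt A$. For a Legendrian knot in $\partial B\setminus K$, the rotation number with respect to $\Omega$ differs from the ordinary one by plus or minus the linking number with $K$. In particular it vanishes for $\Lambda_0$.

Choose a Legendrian knot $\Lambda_1$ in $\partial B\setminus(K\cup K'\cup\Lambda_0)$ which is homotopic there to a $\sigma$-orbit close to $K$, has Thurston--Bennequin number $5$, and has rotation number zero with respect to $\Omega$. To find it, start with any Legendrian knot in this homotopy class. Take the connected sum, inside a small ball, with a $(2,2k+1)$ torus knot having $tb=2k-1$ and rotation number $0$, for large $k$. Then stabilize. There is no parity obstruction, since by \eqref{eq:linking} the required ordinary rotation number is $\pm2$.

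Let $(W,\lambda)$ be the Liouville domain obtained by attaching handles to $B$ along $\Lambda_0$ and $\Lambda_1$. We continue to write $\omega_0=d\lambda$. The disc $\Pi\cap B$ and the core of the first handle form a Lagrangian two-sphere $L\subset W$. We extend $\psi$ over the handles by the identity. From now on $\Sigma$ and $N_\delta$ stand for their intersections with $B$ and $\wt B$.

The second handle was attached for the sake of the next lemma. Let $\mu,\mu',\mu_0,\mu_1$ be meridians of $K,K',\Lambda_0,\Lambda_1$, regarded as loops in $\partial W$.

\begin{lemma}\label{th:angle}
There is a neighbourhood $U$ of $\partial W\cup\wt\Sigma$ in $\wt W$, and a smooth map $F:U\setminus\wt\Sigma\to S^1$ which equals $f/|f|$ near $\wt\Sigma$ and has degree $-1$ on $\mu_1$.
\end{lemma}

\begin{proof}
The handles have framings $-2$ and $4$. Hence $H_1(\partial W\setminus(K\cup K'))$ is generated by the four meridians, subject to
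\[
2\mu_0=0,\qquad 2\mu+2\mu'+4\mu_1=0 .
\]
Consider the cohomology class which takes the values $1,1,0,-1$ on $\mu,\mu',\mu_0,\mu_1$. It vanishes on the Seifert longitudes of $K$ and $K'$, which are $2\mu'+2\mu_1$ and $2\mu+2\mu_1$.

The map $f/|f|$ has degree $1$ on $\mu$ and $\mu'$, and degree $2$ on the $\sigma$-orbits close to $K$ and $K'$. By \eqref{eq:linking}, such an orbit is a Seifert longitude plus two meridians. So $f/|f|$ also has degree zero on the longitudes. It therefore represents the restriction of our class to punctured tubular neighbourhoods of $K$ and $K'$, and extends to a representative of that class on $\partial W\setminus(K\cup K')$. Finally, extend over a collar of $\partial W$ which is compatible with $\wt\Sigma$.
\end{proof}

Put $\eta=d\arg F$. This is a closed one-form on $U\setminus\wt\Sigma$.

The pullback of $\omega_0$ to $\wt W$ is degenerate along $E$. We correct this as follows. Let $D_\rho\subset\wt B$ be the preimage of the closed ball of radius $\rho$ around the origin. Note that $D_1$ is disjoint from $L$, from $\Delta$ and from the shell. Let $\pi:\wt B\to E$ be the projection, so that $\wt A=\pi^{-1}(\{v=0\})$. Let $\omega_E$ be the Fubini--Study form of area one on $E$, and $\alpha_E$ a rotation invariant primitive of it on $E\setminus\{v=0\}$. Multiply $\pi^*\alpha_E$ by a radial cutoff function which equals $1$ on $D_{1/2}$ and is supported in $\Int D_1$. The result is a $\sigma$-invariant one-form $\alpha$ on $\wt W\setminus\wt A$. Define
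\[
\lambda_\eps=\lambda+\eps\alpha,\qquad\omega_\eps=d\lambda_\eps .
\]
On $D_{1/2}$, the form $\omega_\eps$ extends across $\wt A$ to the K\"ahler form $\omega_0+\eps\pi^*\omega_E$.

For small $\delta$, the closure of $N_\delta$ avoids $L$ and the two handles, and $\wt W\setminus N_\delta$ is a manifold with corners. It has an outer face in $\partial W$ and an inner face $\{|f|=\delta\}$.

\begin{lemma}\label{th:contact}
Choose $\kappa>0$ sufficiently small, and then $\delta>0$ sufficiently small. Then for all sufficiently small $\eps>0$ the form $\omega_\eps$ is symplectic on $\wt W\setminus N_\delta$, and the vector field $Y$ defined by $i_Y\omega_\eps=\lambda_\eps-\kappa\eta$ points strictly outwards along both faces.
\end{lemma}

\begin{proof}
Nondegeneracy is clear on $D_{1/2}$. On the rest of $\wt W\setminus N_\delta$ it holds for small $\eps$ by compactness.

Let $R$ be the Reeb vector field of $\lambda|\partial W$. On the outer face the condition on $Y$ is $1-\kappa\eta(R)>0$. Near $K\cup K'$, the field $R$ is a bounded multiple of the generator of $\sigma$, on which $\eta=d\arg f_0$ takes the value $2$. Hence $\eta(R)$ is bounded on $\partial W\setminus(K\cup K')$. So the condition holds for small $\kappa$, independently of $\delta$. Fix such a $\kappa$.

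On the inner face we need $d|f|(Y)<0$. We have
\[
d|f|(Y)\,\omega_\eps^2=2\,d|f|\wedge(\lambda_\eps-\kappa\eta)\wedge\omega_\eps,
\qquad |f|\,d|f|\wedge\eta=\tfrac i2\,df\wedge d\bar f .
\]
Thus the condition is
\begin{equation}\label{eq:inequality}
\kappa\,\tfrac i2\,df\wedge d\bar f\wedge\omega_\eps>\delta\,d|f|\wedge\lambda_\eps\wedge\omega_\eps .
\end{equation}
Below, $c$ denotes various positive constants which do not depend on $\delta$ or $\eps$. Since $f$ is the product of two coordinates, we have $|df|\geq c\sqrt\delta$ on the inner face, for any fixed metric on $\wt B$.

Consider first the complement of $\Int D_{1/2}$, with $\eps=0$. Near $\Sigma$ there is an estimate
\[
\tfrac i2\,df\wedge d\bar f\wedge\omega_0\geq c\,|df|^2\,\omega_0^2 .
\]
For $|x|\le3$ this holds because $f$ is holomorphic. For $|x|\geq3$ it holds because, along $\Sigma$, $df$ is a nonzero complex multiple of $dy$ or of $d(y-u)$, and $1+|u_x|^2-|u_{\bar x}|^2>0$. The right hand side of \eqref{eq:inequality} is at most $c^{-1}\delta\,|df|\,\omega_0^2$. Hence \eqref{eq:inequality} holds for small $\delta$. By compactness it remains true for small $\eps$.

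On $D_{1/2}$ we use the K\"ahler metric $g_\eps$ of $\omega_\eps$, and write $|\cdot|_\eps$ for the dual norm. Since $f$ is holomorphic there, \eqref{eq:inequality} follows from
\[
\kappa\,\bigl|d|f|\bigr|_\eps>\delta\,|\lambda_\eps|_\eps .
\]
For $\eps\le1$ we have $g_0\le g_\eps\le g_1$ and $g_\eps\geq\eps g_1$, where $g_0$ is the pullback of the Euclidean metric. The form $\lambda$ is bounded in the Euclidean metric. Therefore
\[
\bigl|d|f|\bigr|_\eps\geq\bigl|d|f|\bigr|_1\geq c\sqrt\delta,
\qquad
|\lambda_\eps|_\eps\le c^{-1}+\sqrt\eps\,|\alpha|_1 .
\]
For fixed $\delta$, the function $|\alpha|_1$ is bounded on the inner face. So the inequality holds if first $\delta$, and then $\eps$, is small enough.
\end{proof}

We now fix $\kappa$ and $\delta$. The number $\eps$ will be fixed only in section \ref{sec:spheres}. The forms $\lambda_\eps$ do not depend on it outside $D_1$, and neither will any of the following choices.

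Let $M_1$ be obtained from $\wt W\setminus N_\delta$ by rounding the corners inside $\{H>h+1\}$, keeping the boundary transverse to $Y$. Then $(M_1,\omega_\eps)$ has contact type boundary, and $\psi$ is a symplectic automorphism of it. In topological arguments we ignore the rounding.

Choose disjoint Legendrian knots $\Lambda_2,\Lambda_3\subset\partial M_1\setminus D_1$ in the free homotopy classes
\[
\Lambda_2\simeq w\cdot\mu_1^j,\qquad\Lambda_3\simeq\mu\cdot\mu_1 .
\]
Here $j$ is the degree of $F$ on $w$, and the products are formed using paths in the outer face. By Lemma \ref{th:angle}, $F$ has degree zero on both knots. The trivialization $\Omega$ extends over $M_1$, and after stabilizing we may assume that both knots have rotation number zero with respect to it.

Let $\Mbar$ be the result of attaching Weinstein handles to $M_1$ along $\Lambda_2$ and $\Lambda_3$, and let $M$ be its interior. The boundary of $\Mbar$ is of contact type, and $c_1(M)=0$. The form $\lambda_\eps-\kappa\eta$ extends over the new handles as a primitive of the symplectic form. The form $\eta$ is exact near the attaching circles, so it extends as a closed form. Hence $\lambda$ and $\lambda_\eps=\lambda+\eps\alpha$ extend to $\Mbar$, and the symplectic form $\omega_\eps=d\lambda_\eps$ is exact. We define
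\[
L^{(r)}=\psi^r(L)\subset M\setminus E .
\]

It remains to introduce $X$. On $E$ we have $f=v(v+2)$. Hence $E$ is transverse to $\partial\Mbar$, the intersection $E\cap M$ is an annulus, and $E\setminus M$ consists of two discs. These are bounded by meridians of $\wt A$ and $\wt A'$. Let $X$ be an open four-manifold which contains $\Mbar\cup E$ as a deformation retract, obtained by taking a thin regular neighbourhood in $\wt W$ near $D_1$ and adding an outer collar elsewhere. We require that $X\cap\wt A\subset\Int D_{1/2}$. Then $\lambda$ and $d\alpha$ extend to $X$, and we may assume that $\omega_0=d\lambda$ is nondegenerate on $X\setminus E$.

Choose an almost complex structure $J_0$ on $X$ which is standard on $X\cap D_1$ and $\omega_0$-compatible on $X\setminus E$. After shrinking $X$, the form $\omega_\eps$ tames $J_0$ for all small $\eps>0$. The group $H_2(X)$ is generated by $[E]$ and by cycles which avoid $\wt A$. Since $\omega_\eps$ is exact on $X\setminus\wt A$, we conclude that
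\begin{equation}\label{eq:periods}
\int_E\omega_\eps=\eps,\qquad\langle[\omega_\eps],H_2(X;\Z)\rangle=\eps\Z .
\end{equation}

\section{Twisted homology}\label{sec:homology}

Write $Z^{(r)}=M\setminus(E\cup L^{(r)})$.

\begin{proposition}\label{th:homology}
The manifold $M$ is simply connected. For every $r\geq0$, the inclusion induces an isomorphism $\pi_1(M\setminus L^{(r)})\cong\pi_1(X\setminus L^{(r)})\cong\Z/2$. If $\ZZ$ denotes the nontrivial local system with fibre $\Z$ on these spaces, then
\[
H_1(Z^{(r)};\ZZ)\cong\Z/2r .
\]
\end{proposition}

\begin{proof}
For small $\delta$, the function $|f|$ has no critical values in $(0,\delta]$, whether on $\wt B$, on $\partial B$ or on $E$. Hence $M_1\setminus(E\cup L)$ is a deformation retract of $W\setminus(\Sigma\cup L)$.

The fundamental group of this space is obtained from $G$ by adding one relation for each of the two handles. The Seifert longitude of $\Lambda_0$ bounds a parallel copy of $\Pi\cap B$, and the framing of the first handle is $-2$. So the first relation is $m^2=1$. The second one is $\gamma=1$.

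The map $\psi^{-r}$ identifies $M_1\setminus(E\cup L^{(r)})$ with $M_1\setminus(E\cup L)$. Under this identification, the last two handles are attached along $\psi^{-r}(\Lambda_2)$ and $\psi^{-r}(\Lambda_3)$. The loop $\mu_1$ is contractible, since it bounds a cocore of the second handle, and $\mu$ is conjugate to $a$. Using Lemma \ref{th:loops} we obtain
\begin{equation}\label{eq:presentation}
\pi_1(Z^{(r)})=\langle a,b,m\mid[a,b],\ [a,mbm^{-1}],\ m^2,\ \gamma,\ \gamma^r\gamma'^{-r},\ a\rangle .
\end{equation}
Filling in $E\cap M$ adds the relator $a\,mbm^{-1}$, by Lemma \ref{th:group}. Then $a=b=1$, and the relators involving $\gamma$ and $\gamma'$ become redundant. Thus $\pi_1(M\setminus L^{(r)})=\Z/2$. The generator $m$ is a meridian of $L^{(r)}$, so $M$ is simply connected. Passing to $X$ adds two cells along conjugates of $a$ and $b$, which changes nothing.

The group $H_1(Z^{(r)};\ZZ)$ can be computed from the presentation \eqref{eq:presentation}. The twisted one-chains are freely generated by $a,b,m$, with $\partial a=\partial b=0$ and $\partial m=\pm2$. So the group of cycles is $\Z a\oplus\Z b$. Every word with trivial holonomy defines a cycle. This assignment is additive, and conjugation by $m^{\pm1}$ reverses the sign. In particular the first three relators give zero. By Lemma \ref{th:loops},
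\[
[\gamma]=2a+b-b=2a,\qquad[\gamma']=2b+a-a=2b .
\]
Hence the last three relators give $2a$, $2r(a-b)$ and $a$. The quotient is $\Z/2r$, generated by $b$.
\end{proof}

\section{Small holomorphic spheres}\label{sec:spheres}

We now fix $\eps$. It is important that one value works for all $r$.

Choose closed tubular neighbourhoods $V\subset\Int V^+$ of $L$ in $\Int M_1\setminus D_1$. The map $\psi$ is supported in the shell and preserves all the sets $N_{\delta'}$, $\delta'\le1$. Therefore the sets $\psi^r(V^+)$ all lie in one compact subset of $M\setminus E$. The manifold $M\setminus E$ is the interior of a compact manifold with boundary. So there is a compact four-dimensional submanifold $\Theta\subset M\setminus E$ which contains that subset in its interior, and whose complement is an open collar. Then
\[
\Theta^{(r)}=\Theta\setminus\Int\psi^r(V)
\]
is a compact deformation retract of $Z^{(r)}$. Finally, choose a compact four-dimensional submanifold $X_1\subset X$ whose interior contains $\Mbar\cup E$.

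Take compact neighbourhoods
\[
O_1\subset X\setminus(\Mbar\cup E),\qquad O_2\subset M\setminus E,\qquad O_3\subset V^+\setminus L
\]
of the hypersurfaces $\partial X_1$, $\partial\Theta$, $\partial V$ respectively, such that $O_2$ is disjoint from every $\psi^r(V^+)$. Consider nonconstant proper $J_0$-holomorphic curves in $\Int O_i$ which meet the corresponding hypersurface. By the monotonicity lemma \cite[Proposition 4.3.1]{sikorav}, there is a positive lower bound for their $\omega_0$-area. For small $\eps$ we have $\omega_\eps\geq\frac12\omega_0$ on the complex tangent lines over $O_i$. Hence we can fix $\eps>0$, small enough for section \ref{sec:construction}, so that
\begin{equation}\label{eq:monotonicity}
\text{every such curve has $\omega_\eps$-area greater than $\eps$.}
\end{equation}
From now on $\omega=\omega_\eps$.

\begin{proposition}\label{th:barrier}
Let $\phi:M\setminus L^{(s)}\to M\setminus L^{(t)}$ be a symplectic embedding. Then $E$ is isotopic, inside $X\setminus L^{(t)}$, to a sphere which is disjoint from $\phi(\Theta^{(s)})$.
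\end{proposition}

\begin{proof}
Take a Weinstein disc bundle around $L^{(t)}$ in $M$, for the round metric. Make it so small that it avoids $E$ and the compact set $\phi(\Theta^{(s)}\cup O_2\cup\psi^s(O_3))$. Remove its interior and collapse the orbits of the geodesic flow on its boundary. This symplectic cut \cite{lerman} is a symplectic manifold $(X',\omega')$, in which the disc bundle has been replaced by a symplectic sphere $C$ with $C\cdot C=-2$. We use the same notation for corresponding subsets of $X$ and $X'$.

There is a diffeomorphism $X'\cong X$ which takes $C$ to $L^{(t)}$ and is the identity outside a slightly larger disc bundle; see \cite[\S2.2]{blw}. (The geodesic flow on the unit cotangent bundle of $S^2$ can be deformed to the rotation of the fibres through free circle actions \cite[\S6]{seidel99}.) Under this identification $[\omega']-[\omega]$ is a multiple of the Poincar\'e dual of $C$. Evaluating on $C$, we find that
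\begin{equation}\label{eq:cut}
\langle[\omega],Q\rangle=\langle[\omega'],Q\rangle+\tfrac12\,(Q\cdot C)\int_C\omega'
\qquad\text{for }Q\in H_2(X').
\end{equation}

Choose an $\omega'$-tame almost complex structure $J^0$ which equals $J_0$ on $O_1$ and makes $E$ and $C$ holomorphic. The four compact sets $O_1$, $C$, $\phi(O_2)$ and $\phi\psi^s(O_3)$ are pairwise disjoint. So there is a tame $J^1$ which agrees with $J^0$ on the first two, with $\phi_*J_0$ on the third, and with $(\phi\psi^s)_*J_0$ on the fourth. Join $J^0$ to $J^1$ by a path $(J^q)_{0\le q\le1}$ of tame structures which is constant on $O_1\cup C$.

Let $\mathcal M$ be the space of pairs consisting of a number $q\in[0,1]$ and an unparametrized $J^q$-holomorphic sphere in $X_1$ which represents $[E]$. These spheres have area $\eps$, so by \eqref{eq:monotonicity} they do not meet $\partial X_1$. They are simple because $E\cdot E=-1$. We use Gromov compactness, positivity of intersections and the adjunction inequality as in \cite{mcduff-salamon}.

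We claim that $\mathcal M$ is compact. A Gromov limit gives a decomposition
\[
[E]=n[C]+\sum_{i=1}^kn_i[C_i],
\]
where $n\geq0$, $n_i\geq1$, and the $C_i$ are simple holomorphic spheres different from $C$. Since $C_i\cdot C\geq0$, equation \eqref{eq:cut} shows that $\langle[\omega],C_i\rangle>0$. By \eqref{eq:periods} this number is at least $\eps$. On the other hand $\langle[\omega],C\rangle=0$ and $\langle[\omega],E\rangle=\eps$. Hence $k=n_1=1$ and $[C_1]=[E]-n[C]$. We have $E\cdot C=0$, $c_1(E)=1$ and $c_1(C)=0$, so the adjunction inequality reads
\[
0\le C_1\cdot C_1-c_1(C_1)+2=-2n^2 .
\]
Thus $n=0$, and there is no bubbling.

By adjunction, every sphere in $\mathcal M$ is embedded. An embedded holomorphic sphere of self-intersection $-1$ is automatically regular \cite{hls}. Therefore $\mathcal M\to[0,1]$ is a proper local diffeomorphism, and $E$ extends to a smooth family $(E^q)$ of embedded $J^q$-holomorphic spheres. They are disjoint from $C$ by positivity of intersections. So they form an isotopy in $X\setminus L^{(t)}$.

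By \eqref{eq:monotonicity} and the choice of $J^1$, the sphere $E^1$ meets neither $\phi(\partial\Theta)$ nor $\phi\psi^s(\partial V)$. These hypersurfaces make up the boundary of $\phi(\Theta^{(s)})$. Since $E^1$ is connected, it is either disjoint from $\phi(\Theta^{(s)})$ or contained in it. The second case is impossible, because $\omega$ is exact on $M$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

The required properties of $(M,\omega)$ were established in section \ref{sec:construction} and Proposition \ref{th:homology}. The isotopy of Lemma \ref{th:isotopy}, extended by the identity, consists of diffeomorphisms of $M_1$. This proves (1).

For (2), all cohomology groups have coefficients in $\ZZ$. This local system is trivial on the sphere $E$. Hence $E$ has a Poincar\'e dual class in $H^2(X\setminus L^{(r)})$, well-defined up to sign. The class is unchanged by isotopies of the sphere, and it vanishes on the complement of the sphere. Let $e^{(r)}$ be its restriction to $M\setminus L^{(r)}$. The Gysin sequence of the annulus $E\cap M$ contains
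\[
\Z=H^0(E\cap M)\longrightarrow H^2(M\setminus L^{(r)})\longrightarrow H^2(Z^{(r)})\longrightarrow H^1(E\cap M)=\Z ,
\]
and the first arrow takes a generator to $\pm e^{(r)}$. We draw two conclusions. First, a class on $M\setminus L^{(r)}$ which vanishes on $\Theta^{(r)}$, and hence on $Z^{(r)}$, is a multiple of $e^{(r)}$. Secondly, the group
\[
T^{(r)}=H^2(M\setminus L^{(r)})/\Z e^{(r)}
\]
has the same torsion subgroup as $H^2(Z^{(r)})$. By the universal coefficient theorem, this is isomorphic to the torsion subgroup of $H_1(Z^{(r)};\ZZ)$. By Proposition \ref{th:homology}, it is trivial for $r=0$ and has order $2r$ for $r>0$.

Now let $\phi:M\setminus L^{(s)}\to M\setminus L^{(t)}$ be a symplectomorphism. Both fundamental groups are $\Z/2$, so $\phi^*\ZZ\cong\ZZ$. By Proposition \ref{th:barrier}, $\phi^*e^{(t)}$ vanishes on $\Theta^{(s)}$. Hence it is a multiple of $e^{(s)}$. The same argument applies to $\phi^{-1}$, so $\phi^*$ maps $\Z e^{(t)}$ onto $\Z e^{(s)}$. Therefore $T^{(s)}\cong T^{(t)}$, which implies that $s=t$. \qed

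\begin{proof}[Proof of Corollary \ref{th:forms}]
By Lemma \ref{th:isotopy} and the isotopy extension theorem, there is a compactly supported diffeomorphism $\varphi_r$ of $M$ which agrees with $\psi^r$ near $L=L^{(0)}$. The exact form $\varphi_r^*\omega$ equals $\omega$ near $L$ and outside a compact subset of $M$. Moreover, $(M\setminus L,\varphi_r^*\omega)$ is symplectomorphic to $(M\setminus L^{(r)},\omega)$.
\end{proof}

\begin{remark}\label{rem:sum}
Let $W'$ be any simply connected four-dimensional Liouville domain with $c_1=0$. Before choosing $X$ and $\eps$, one can join $W'$ to $\Mbar$ by a Weinstein one-handle attached outside $D_1$. This preserves exactness, the vanishing of $c_1$, the contact type condition, and all the fundamental groups which occur above. So the manifold in Theorem \ref{th:main} can be chosen to contain $W'$. If $W'$ is an $(A_3)$ Milnor fibre, then $M$ satisfies all the hypotheses of \cite[Theorem 1.1]{seidel99}.
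\end{remark}

\appendix
\section{The completion}

Let $\widehat M$ be obtained from $\Mbar$ by attaching the positive half of the symplectization of its boundary.

\begin{proposition}
If $\delta$, and then $\eps$, have been chosen sufficiently small, all the $L^{(r)}$ are Lagrangian isotopic in $\widehat M$.
\end{proposition}

\begin{proof}
For $z$ in the closed unit disc of $\C$, put
\[
f_z=v(v-x+z\beta(x)).
\]
Thus $f_1=f$. Each $f_z$ is a product of two coordinates, vanishes on $\wt A$, and is holomorphic for $|x|\le3$. The estimates for $u_x$ and $u_{\bar x}$ in section \ref{sec:model} also hold for $x(x-z\beta(x))$. Inside $\{H\geq h\}$, the set $\{|f_z|<1\}$ is independent of $z$, and $f_z=f_0$ on it. So we can define closed forms $\eta_z$ which equal $\eta$ near $\partial W$ and $d\arg f_z$ near $\{f_z=0\}$. The proof of Lemma \ref{th:contact} then applies with constants which are uniform in $z$. It produces a smooth family of domains $M_1(z)\subset\wt W\setminus\wt A$, with $M_1(1)=M_1$. Each has the exact symplectic form $d\lambda_\eps$, and its boundary is of contact type with respect to $\lambda_\eps-\kappa\eta_z$.

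Attach to $M_1(z)$ a collar $[0,R]\times\partial M_1(z)$ with symplectic form $d(e^\rho\vartheta_z)$, where $\vartheta_z$ is the contact form. The primitive $\lambda_\eps$ extends over the collar in such a way that near $\rho=R$ it equals $e^\rho\vartheta_z+\kappa\,\eta_z|\partial M_1(z)$. For large $R$ this is positive on the Reeb field of $\vartheta_z$. We obtain a smooth family of Liouville domains $M_1^R(z)$ parametrized by the disc. Their Liouville completions can be identified symplectically with that of $M_1^R(1)$, smoothly in $z$. This follows from Moser's argument \cite[Proposition 11.8]{cieliebak-eliashberg}, applied along the line segments which start at $z=1$.

For $q\in\R$, the map $\psi_q(p)=\sigma_{q\chi(H(p))}(p)$ preserves $\omega_\eps$, because $\alpha$ is $\sigma$-invariant. Since $f_{e^{i\theta}z}\circ\sigma_\theta=e^{2i\theta}f_z$, it takes $M_1(1)$ to $M_1(e^{2\pi iq})$. Under the identifications above, the spheres $\psi_q(L)$, $0\le q\le r$, form a Lagrangian isotopy from $L$ to $L^{(r)}$ in the completion of $M_1^R(1)$. Using the negative Liouville flow, we obtain such an isotopy inside $M_1^R(1)$ itself.

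Finally, the vector field $Y$ extends over the last two handles and over the cylindrical end of $\widehat M$. Its forward flow embeds $M_1^R(1)$ symplectically into $\widehat M$, extending the inclusion of $M_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{blw} M.~S. Borman, T.-J. Li and W.~Wu, \emph{Spherical Lagrangians via ball packings and symplectic cutting}, Selecta Math. (N.S.) \textbf{20} (2014), 261--283; arXiv:1211.5952.

\bibitem{chekanov} Yu.~V. Chekanov, \emph{Lagrangian tori in a symplectic vector space and global symplectomorphisms}, Math. Z. \textbf{223} (1996), 547--559.

\bibitem{cieliebak-eliashberg} K.~Cieliebak and Ya.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc., 2012.

\bibitem{evans} J.~D. Evans, \emph{Symplectic mapping class groups of some Stein and rational surfaces}, J. Symplectic Geom. \textbf{9} (2011), 45--82.

\bibitem{gompf} R.~Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.

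\bibitem{gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{hind} R.~Hind, \emph{Lagrangian unknottedness in Stein surfaces}, Asian J. Math. \textbf{16} (2012), 1--36.

\bibitem{hls} H.~Hofer, V.~Lizan and J.-C. Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. \textbf{7} (1997), 149--159.

\bibitem{khovanov-seidel} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002), 203--271.

\bibitem{lerman} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995), 247--258.

\bibitem{li-mak} T.-J. Li and C.~Y. Mak, \emph{Symplectic divisorial capping in dimension 4}, J. Symplectic Geom. \textbf{17} (2019), 1835--1852.

\bibitem{li-wu} T.-J. Li and W.~Wu, \emph{Lagrangian spheres, symplectic surfaces and the symplectic mapping class group}, Geom. Topol. \textbf{16} (2012), 1121--1169.

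\bibitem{mcduff} D.~McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem{mcduff-salamon} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem{mclean} M.~McLean, \emph{The growth rate of symplectic homology and affine varieties}, Geom. Funct. Anal. \textbf{22} (2012), 369--442.

\bibitem{seidel99} P.~Seidel, \emph{Lagrangian two-spheres can be symplectically knotted}, J. Differential Geom. \textbf{52} (1999), 145--171; arXiv:math/9803083.

\bibitem{seidel00} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France \textbf{128} (2000), 103--149.

\bibitem{seidel08} P.~Seidel, \emph{Lectures on four-dimensional Dehn twists}, in: Symplectic 4-manifolds and algebraic surfaces, Lecture Notes in Math. 1938, Springer, 2008, 231--267.

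\bibitem{sikorav} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994, 165--189.

\bibitem{vianna} R.~Vianna, \emph{Infinitely many exotic monotone Lagrangian tori in $\mathbb{CP}^2$}, J. Topol. \textbf{9} (2016), 535--551.

\bibitem{weinstein} A.~Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. \textbf{20} (1991), 241--251.

\bibitem{wu} W.~Wu, \emph{Exact Lagrangians in $A_n$-surface singularities}, Math. Ann. \textbf{359} (2014), 153--168; arXiv:1302.1598.

\end{thebibliography}
\end{document}
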